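\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\bev}{b_{\mathrm{ev}}}
\newcommand{\bodd}{b_{\mathrm{odd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ker}{Ker}
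\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}

\title[The d-critical D/K conjecture]{Counterexamples to the d-critical D/K conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two smooth projective curves are related by a d-critical flop if and only if they have the same genus. We also construct d-critical flops between K3 surfaces which are not derived equivalent, and a d-critical flip of smooth projective varieties which increases the even cohomology. This answers a question of Toda in the negative. It also shows that no categorification of cohomological Donaldson-Thomas theory satisfies the d-critical analogue of the D/K conjecture in the generality in which it was proposed. The restriction of the conjecture to wall-crossing diagrams is not affected.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
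\tableofcontents

\section{Introduction}

The aim of this paper is to disprove the d-critical analogue of the D/K conjecture, which was proposed by Toda~\cite{Todsemi} and supported by the work of Koseki and Toda~\cite{KT} on Thaddeus pairs. We begin with the statements. We then recall the conjecture, say which part of it is left open, and sketch the construction.

\subsection{Main results}
We consider diagrams of smooth projective varieties
\begin{align}\label{dia:main}
\xymatrix{
M^+ \ar[rd]_-{\pi^+} & & M^- \ar[ld]^-{\pi^-} \\
& A &
}
\end{align}
and regard $M^{\pm}$ as d-critical loci with the zero d-critical structure. Roughly, \eqref{dia:main} is a \emph{d-critical flip (flop)} if, analytic locally on $A$, the varieties $M^{\pm}$ are the critical loci of one function on the two sides of a usual flip (flop). We use exactly the definition of~\cite{KT}, which is recalled in Definition~\ref{defi:dflip}.

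Our first result classifies curves up to d-critical flops.

\begin{thm}\label{thm:curve}
Two smooth projective curves $C^+$, $C^-$ are related by a d-critical flop if and only if they have the same genus $g$. In this case one can take $A=\PP^1$. If $g\ge 1$ and $C^+ \not\cong C^-$, there is no fully-faithful functor between $D^b(C^+)$ and $D^b(C^-)$ in either direction.
\end{thm}

So a d-critical flop can change a variety with ample canonical bundle in a continuous family. The maps $\pi^{\pm}$ used for Theorem~\ref{thm:curve} are finite, but requiring connected fibers or simple connectedness does not help.

\begin{thm}\label{thm:K3}
There is a d-critical flop \eqref{dia:main} in which $M^{\pm}$ are projective K3 surfaces, $\pi^{\pm}$ are genus one fibrations over $A=\PP^1$, and there is no fully-faithful functor between $D^b(M^+)$ and $D^b(M^-)$ in either direction.
\end{thm}

One might still hope to rescue the conjecture by using other categories than $D^b(M^{\pm})$. The next result excludes this, for flips as well as for flops. We write $\bev$ and $\bodd$ for the sums of the even and of the odd Betti numbers.

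\begin{thm}\label{thm:betti}
There exist a d-critical flop and a d-critical flip \eqref{dia:main}, in each of which $M^{\pm}$ are connected with fundamental groups of odd order, and
\begin{align}\label{ineq:betti}
\bev(M^+)<\bev(M^-)\le \bodd(M^-).
\end{align}
The pair $(\bev(M^+), \bev(M^-))$ is $(16, 32)$ for the flop and $(96, 128)$ for the flip.
\end{thm}

\begin{cor}\label{cor:nogo}
For the diagrams in Theorem~\ref{thm:betti} and any categorifications $\dD^{\pm}$ of $M^{\pm}$, there is no fully-faithful dg functor $\dD^- \to \dD^+$. There is also no fully-faithful functor $D^b(M^-) \to D^b(M^+)$.
\end{cor}

Here a categorification is any smooth and proper $\ZZ/2$-graded dg category whose periodic cyclic homology has the dimensions of the cohomological Donaldson-Thomas invariant (see Definition~\ref{defi:cat}).

\subsection{Motivation and Background}
The D/K conjecture of Bondal-Orlov~\cite{BO} and Kawamata~\cite{Kaw} predicts that a flip $Y^+ \dashrightarrow Y^-$ of smooth varieties gives an embedding $D^b(Y^-) \hookrightarrow D^b(Y^+)$, and that a flop gives an equivalence. Toda~\cite{Toddbir} extended flips and flops to Joyce's d-critical loci~\cite{Joy} in order to describe wall-crossing on Calabi-Yau 3-folds.

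In~\cite[Section~1.4]{Todsemi} he proposed the corresponding extension of the conjecture. A d-critical locus $(M,s)$, perhaps with an orientation or further data, should carry a category $\dD(M,s)$ glued from matrix factorizations, and every d-critical flip should give an embedding
\begin{align*}
\dD(M^-, s^-) \hookrightarrow \dD(M^+, s^+).
\end{align*}
For a d-critical flop one expects an equivalence~\cite[Section~1.2]{KT}. When $M^{\pm}$ are smooth, Toda asked whether there is an embedding $D^b(M^-) \hookrightarrow D^b(M^+)$. He constructed one for stable pairs with irreducible curve classes~\cite{Todsemi}, and Koseki-Toda constructed one for Thaddeus pairs of any rank~\cite{KT}.

Our results show that the answer to this question is no. By Corollary~\ref{cor:nogo}, no extra data placed on $M^+$ and $M^-$ separately can repair the conjecture. The numerical Donaldson-Thomas invariant of a smooth projective variety is preserved by d-critical flops (Proposition~\ref{prop:euler}), but its cohomological refinement is not.

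We should be clear about the limits of these results. The examples exploit the fact that Definition~\ref{defi:dflip} requires no compatibility between charts at different points of $A$. We prove nothing for or against the conjecture for diagrams which have a global chart, have Zariski local algebraic charts, or arise from wall-crossing in a moduli stack. In particular we make no progress on the classical conjecture for flips and flops. What we show is that some such hypothesis, relating the two sides, must be part of a correct formulation.

\subsection{Strategy of the proofs}
A matrix $\Phi(u)$ of size $d$, depending on a parameter $u$, defines a function on both sides of the Mukai flop of $T^{\ast}\PP^{d-1}$. The two critical loci parametrize its invariant lines and its invariant hyperplanes. For a companion matrix with smooth spectral cover, both are isomorphic to that cover. It follows that two simple coverings of $\PP^1$ with the same degree $d \ge 3$ and the same branch points form a d-critical flop.

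For Theorem~\ref{thm:curve} we must then find such coverings for two prescribed curves. We start with unrelated coverings $C^{\pm} \to \PP^1$, and attach to each a rational tail which is branched where the other covering is. We smooth the two nodes simultaneously. This changes the moduli of both curves, but the two original sets of branch points control these moduli independently, so both changes can be cancelled.

For Theorems~\ref{thm:K3} and~\ref{thm:betti} we use two further local models. We twist the resulting critical loci by a Tate-Shafarevich class in the first case, and by a free action of a finite group in the second.

\subsection{Related works}
Our local models are known. They come from flag varieties with two projective bundle structures, studied by Kanemitsu~\cite{Kan}, and the associated pairs of zero loci appear for instance in~\cite{KR}. The classical D/K conjecture holds for each of them: see~\cite{Kaw, Nam} for the Mukai flop, \cite{Seg} for Abuaf's flop and~\cite{LX} for the flip. The failure found here is therefore a failure of gluing.

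Zhang and Zhang~\cite{ZZ} recently disproved the form of the classical conjecture in which a flip is replaced by an arbitrary K-inequality. Their varieties are birational, and their obstruction is a congruence for the Euler pairing. The two phenomena appear to be unrelated.

That a branch set carries many coverings goes back to Hurwitz, and attaching a rational tail is a standard degeneration of coverings. We do not know a reference for Proposition~\ref{prop:branch}, in which both curves are prescribed. The twisting constructions in Section~\ref{sec:higher} are those of Ogg-Shafarevich theory and of Godeaux-Serre varieties~\cite{Ser}.

\subsection{Notation and convention}
We work over $\CC$. Open sets are taken in the analytic topology, and curves are connected. We denote by $D^b(M)$ the bounded derived category of coherent sheaves, and functors between such categories are exact and $\CC$-linear. The topological Euler number is $e(M)$, and $\PP(V)$ is the space of lines in $V$.

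\section{D-critical flips from flag varieties}\label{sec:local}
In this section, we recall three birational transformations and compute the critical loci of fiberwise linear functions on them.

\subsection{The local models}
We consider flag varieties $E$ with two projective bundle structures $p^{\pm} \colon E \to B^{\pm}$. Below, $\ell$, $P$ and $H$ denote a line, a plane and a hyperplane in a vector space $V$, and also the corresponding tautological bundles.
\begin{enumerate}
\item[(I)] $\dim V=d\ge 3$, $E=\{\ell \subset H\}$, $B^+=\PP(V)$ and $B^-=\PP(V^{\vee})$.
\item[(II)] $V$ is symplectic of dimension $4$, $E=\{\ell \subset P : P \text{ is Lagrangian}\}$, $B^+$ is the Lagrangian Grassmannian, which is a quadric 3-fold, and $B^-=\PP(V)$.
\item[(III)] $\dim V=4$, $E=\{\ell \subset P\}$, $B^+=\mathrm{Gr}(2, V)$ and $B^-=\PP(V)$.
\end{enumerate}
Let $\oO(1)$ be the ample generator of the Picard group of $B^{\pm}$, and set
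\begin{align*}
\lL=p^{+\ast}\oO(1) \otimes p^{-\ast}\oO(1), \quad \vV^{\pm}=p^{\pm}_{\ast}\lL.
\end{align*}
The line bundle $\lL$ is very ample and embeds the fibers of $p^{\pm}$ linearly. So $\vV^{\pm}$ are ample and globally generated. They are given by the following table.
\begin{align*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
 & \vV^+ & \vV^- & \omega_{B^+}\otimes \det \vV^+ & \omega_{B^-}\otimes \det \vV^- \\ \hline
\text{(I)} & \ell^{\vee} \otimes V/\ell & H^{\vee} \otimes V/H & \oO & \oO \\
\text{(II)} & P^{\vee}(1) & (\ell^{\perp}/\ell)^{\vee}(2) & \oO & \oO \\
\text{(III)} & P^{\vee}(1) & (V/\ell)^{\vee}(2) & \oO(-1) & \oO(1)
\end{array}
\end{align*}
We put
\begin{align*}
Y^{\pm}=\Tot_{B^{\pm}}\left((\vV^{\pm})^{\vee}\right), \quad Z=\Spec \bigoplus_{k\ge 0}H^0(E, \lL^k).
\end{align*}
Since $p_{\ast}^{\pm}\lL^k=\Sym^k \vV^{\pm}$, there are projective morphisms
\begin{align}\label{dia:Y}
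Y^+ \stackrel{f^+}{\longrightarrow} Z \stackrel{f^-}{\longleftarrow} Y^-.
\end{align}

\begin{lem}\label{lem:flip}
The diagram \eqref{dia:Y} is a flop in cases \textup{(I)}, \textup{(II)} and a flip in case \textup{(III)}.
\end{lem}
\begin{proof}
The complement of the zero section in $Y^{\pm}$ and the complement of the vertex in $Z$ are both the punctured total space of $\lL^{-1}$. So $f^{\pm}$ contracts exactly the zero section, whose codimension is $\rank \vV^{\pm}\ge 2$. As $\lL$ is trivial on the common open set, the $f^+$-ample bundle $\oO(1)$ on $Y^+$ transforms into $\oO(-1)$ on $Y^-$. Finally $\omega_{Y^{\pm}}$ is the pull-back of $\omega_{B^{\pm}} \otimes \det \vV^{\pm}$, and we conclude by the table.
\end{proof}

\subsection{Relative d-critical charts}
Let $U$ be a complex manifold and
\begin{align*}
\sigma \colon U \to H^0(E, \lL)=H^0(B^{\pm}, \vV^{\pm})
\end{align*}
a holomorphic map. It defines sections $\sigma^{\pm}$ of the pull-backs of $\vV^{\pm}$ to $U \times B^{\pm}$. We denote their zero schemes by
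\begin{align*}
N_{\sigma}^{\pm} \subset U \times B^{\pm}.
\end{align*}
We call $\sigma$ \emph{transverse} if, for both signs, $N_{\sigma}^{\pm}$ is smooth of codimension $\rank \vV^{\pm}$.

\begin{prop}\label{prop:chart}
Let $\pi^{\pm} \colon M^{\pm} \to A$ be morphisms of complex manifolds, and fix one of the cases \textup{(I)}, \textup{(II)}, \textup{(III)}. Suppose that each point of $A$ has a neighborhood $U$ with a transverse $\sigma$ and isomorphisms over $U$
\begin{align}\label{isom:local}
(\pi^{+})^{-1}(U) \cong N_{\sigma}^{+}, \quad (\pi^{-})^{-1}(U) \cong N_{\sigma}^{-}.
\end{align}
Then $M^+ \to A \leftarrow M^-$ is a d-critical flop in cases \textup{(I)}, \textup{(II)} and a d-critical flip in case \textup{(III)}.
\end{prop}
\begin{proof}
An element of $H^0(E, \lL)$ is a function on $Z$, so $\sigma$ defines a function $h$ on $U \times Z$. Its pull-back $w^{\pm}$ to $U \times Y^{\pm}$ is the pairing with $\sigma^{\pm}$. In a local frame of $\vV^{\pm}$ we have
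\begin{align*}
w^{\pm}=\sum_{k} \sigma_k^{\pm} v_k,
\end{align*}
where the $v_k$ are the fiber coordinates. By transversality, the $\sigma_k^{\pm}$ are part of a coordinate system of $U \times B^{\pm}$ near each point of $N_{\sigma}^{\pm}$. Hence the ideal of $\{dw^{\pm}=0\}$ is $I=(\sigma_k^{\pm}, v_k)_k$. This is the ideal of $N_{\sigma}^{\pm}$, embedded by the zero section. Moreover $w^{\pm} \in I^2$, so the induced d-critical structure is zero.

Let $j \colon U \hookrightarrow U \times Z$ be given by the vertex of $Z$. Using \eqref{isom:local} we obtain relative d-critical charts
\begin{align*}
\xymatrix{
(\pi^{\pm})^{-1}(U) \ar@{^{(}->}[r] \ar[d]_-{\pi^{\pm}} & U \times Y^{\pm} \ar[d] \ar[rd]^-{w^{\pm}} & \\
U \ar@{^{(}->}[r]_-{j} & U \times Z \ar[r]_-{h} & \CC
}
\end{align*}
in which $j$ and $h$ do not depend on the sign. Now apply Lemma~\ref{lem:flip}.
\end{proof}

\subsection{Spectral covers}
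We compute $N_{\sigma}^{\pm}$ in case (I).

\begin{lem}\label{lem:spectral}
Let $Q \in \oO(U)[\lambda]$ be monic of degree $d\ge 3$, and suppose that the hypersurface $\Sigma=\{Q=0\} \subset U \times \CC$ is smooth. Then in case \textup{(I)} there is a transverse $\sigma$ such that $N_{\sigma}^+$ and $N_{\sigma}^-$ are both isomorphic to $\Sigma$ over $U$.
\end{lem}
\begin{proof}
We identify $\rR=\oO_U[\lambda]/(Q)$ with $V \otimes \oO_U$ by the basis $1, \lambda, \ldots, \lambda^{d-1}$. Let $\Phi$ be the multiplication by $\lambda$. The composition
\begin{align*}
\ell \hookrightarrow V \stackrel{\Phi(u)}{\longrightarrow} V \twoheadrightarrow V/H
\end{align*}
is a section $\sigma(u)$ of $\lL=\ell^{\vee} \otimes V/H$. The sections $\sigma^+$ and $\sigma^-$ are the maps $\ell \to V/\ell$ and $H \to V/H$ induced by $\Phi$.

For an analytic space $T$ over $U$, a $T$-point of $N_{\sigma}^-$ is thus a $\Phi$-invariant subbundle of $\rR_T$ of corank one. This is an ideal whose quotient is a line bundle, or equivalently a homomorphism of $\oO_T$-algebras $\rR_T \to \oO_T$. Therefore $N_{\sigma}^- \cong \Sigma$.

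Let $\langle a, b\rangle$ be the coefficient of $\lambda^{d-1}$ in $ab \in \rR$. This pairing is perfect, since $\langle \lambda^i, \lambda^k \rangle$ is $0$ for $i+k<d-1$ and $1$ for $i+k=d-1$. The operator $\Phi$ is self-adjoint for it. So taking orthogonal complements gives $N_{\sigma}^+ \cong N_{\sigma}^-$. Both are smooth of dimension $\dim U$, hence of codimension $d-1=\rank \vV^{\pm}$.
\end{proof}

A covering $C \to \PP^1$ of degree $d$ by a smooth curve is called \emph{simple} if every fiber has at least $d-1$ points.

\begin{cor}\label{cor:simple}
Two simple coverings $C^{\pm} \to \PP^1$ with the same degree $d\ge 3$ and the same branch points form a d-critical flop.
\end{cor}
\begin{proof}
Over a small disc with coordinate $t$, both coverings are isomorphic to $\{Q=0\}$, where
\begin{align*}
Q=(\lambda^2-t)\prod_{k=1}^{d-2}(\lambda-k) \quad \text{or} \quad Q=\prod_{k=1}^{d}(\lambda-k)
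\end{align*}
according as the center is a branch point or not. Apply Lemma~\ref{lem:spectral} and Proposition~\ref{prop:chart}.
\end{proof}

\begin{rmk}
The chart of Lemma~\ref{lem:spectral} singles out an isomorphism $N_{\sigma}^+ \cong N_{\sigma}^-$, which matches an invariant line with the invariant hyperplane of the same eigenvalue. In Corollary~\ref{cor:simple}, the resulting local isomorphisms between $C^+$ and $C^-$ need not agree on overlaps.
\end{rmk}

\subsection{The quintic del Pezzo surface}
In case (III) we only need constant maps $\sigma$.

\begin{lem}\label{lem:dP}
In case \textup{(III)}, a general constant $\sigma$ is transverse. We have $N_{\sigma}^{\pm}=U \times F^{\pm}$, where $F^+$ is a del Pezzo surface of degree five and $F^-$ consists of five points.
\end{lem}
\begin{proof}
Transversality follows from the global generation of $\vV^{\pm}$. On $B^-=\PP^3$ we have $\vV^-=\Omega_{\PP^3}(3)$. Its total Chern class is $(1+2x)^4/(1+3x)$, where $x$ is the hyperplane class. So $F^-$ has $32-72+72-27=5$ points.

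The surface $F^+$ is connected, by Sommese's Lefschetz theorem for ample vector bundles~\cite[Theorem~7.1.1]{Laz}. By adjunction, $\omega_{F^+}=\oO(-1)|_{F^+}$. For $x=c_1(P^{\vee})$ we have $c_2(\vV^+)=c_2(P^{\vee})+2x^2$. Since $c_2(P^{\vee})x^2=1$ and $x^4=2$ on $\mathrm{Gr}(2, 4)$, the degree of $F^+$ is five.
\end{proof}

\section{D-critical flops of curves}
In this section, we prove Theorem~\ref{thm:curve}. The main step is the following.

\begin{prop}\label{prop:branch}
Let $C^+$, $C^-$ be smooth projective curves of the same genus $g$. Then there exist simple coverings $C^{\pm} \to \PP^1$ with the same degree $d\ge 3$ and the same branch points.
\end{prop}

\subsection{Moving the branch points}
Let $t$ be the affine coordinate of $\PP^1$. Let $\varphi \colon C \to \PP^1$ be a simple covering of degree $m$ by a curve of genus $g\ge 1$, with branch set $\Lambda \subset \CC$. We fix $x \in \varphi^{-1}(\infty)$.

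Choose disjoint discs $D_b \subset \CC$ centered at the points $b \in \Lambda$. Over $D_b$, the curve $C$ is the disjoint union of $m-2$ copies of $D_b$ and of $\{y^2=t-b\}$. For small $\beta=(\beta_b) \in \CC^{\Lambda}$, we replace the last piece by
\begin{align}\label{eq:move}
y^2=t-b-\beta_b.
\end{align}
Over an annulus near $\partial D_b$, the old piece is identified with the new one by $y \mapsto y\sqrt{1-\beta_b/(t-b)}$. We obtain a holomorphic family of pointed curves $(C_{\beta}, x)$ with maps to $\PP^1$.

\begin{lem}\label{lem:KS}
If $m\ge g$, the Kodaira-Spencer map $\CC^{\Lambda} \to H^1(C, T_C(-x))$ of this family at $\beta=0$ is surjective.
\end{lem}
\begin{proof}
Let $\Gamma \subset C$ be the ramification divisor, which is reduced. The family is glued from a constant family away from $\Gamma$ and constant discs with coordinate $y$, by the relations $t=y^2+b+\beta_b$. Up to sign, the class of $\partial/\partial \beta_b$ is therefore the \v{C}ech cocycle given by the vector field
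\begin{align*}
\frac{\partial}{\partial t}=\frac{1}{2y}\frac{\partial}{\partial y}
\end{align*}
around the ramification point over $b$. This field has a simple pole at that point. So the image of the Kodaira-Spencer map is the image of the first arrow in the exact sequence
\begin{align*}
H^0(T_C(\Gamma-x)|_{\Gamma}) \to H^1(T_C(-x)) \to H^1(T_C(\Gamma-x)).
\end{align*}
Since $T_C(\Gamma)=\varphi^{\ast}T_{\PP^1}$, the line bundle $T_C(\Gamma-x)$ has degree $2m-1>2g-2$. Hence the last term vanishes.
\end{proof}

\subsection{Coverings with common branch points}
\begin{proof}[Proof of Proposition~\ref{prop:branch}]
For $g=0$ we take one simple covering of degree three for both signs. Assume that $g\ge 1$.

\emph{Step 1: nodal coverings.}
Put $m=2g+1$. A Lefschetz pencil in a very ample linear system of degree $m$ gives a simple covering $\varphi^{\pm} \colon C^{\pm} \to \PP^1$ of degree $m$. Its branch set $\Lambda^{\pm}$ has $2n-2$ points, where $n=m+g$. After composing with automorphisms of $\PP^1$, we may assume that $\Lambda^+$, $\Lambda^-$ and $\{0, \infty\}$ are pairwise disjoint.

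The $2n-2$ transpositions
\begin{align*}
(1\ 2),\ (1\ 2),\ (2\ 3),\ (2\ 3),\ \ldots,\ (n-1\ \, n),\ (n-1\ \, n)
\end{align*}
have trivial product and generate a transitive group. By the Riemann existence theorem, there are connected simple coverings $R^{\pm} \to \PP^1$ of degree $n$ with branch set $\Lambda^{\mp}$. Note the opposite sign. By the Riemann-Hurwitz formula, $R^{\pm} \cong \PP^1$.

We identify one point of $C^{\pm}$ over $0$ with one point of $R^{\pm}$ over $0$. This gives connected nodal curves of arithmetic genus $g$, with finite maps of degree $d=m+n$,
\begin{align*}
X_0^{\pm}=C^{\pm} \cup R^{\pm} \to \PP^1.
\end{align*}
Both maps are \'etale outside $\Lambda^+ \cup \Lambda^- \cup \{0\}$. Over a small disc around $b \in \Lambda^+ \cup \Lambda^-$, each consists of $d-2$ trivial sheets and $\{y^2=t-b\}$. Over a small disc around $0$, each consists of $d-2$ trivial sheets and $\{y^2=t^2\}$.

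\emph{Step 2: simultaneous deformation.}
Let $\Omega$ be a small polydisc around the origin with coordinates
\begin{align*}
(\beta^+, \beta^-, \varepsilon) \in \CC^{\Lambda^+} \times \CC^{\Lambda^-} \times \CC.
\end{align*}
We deform both $X_0^+$ and $X_0^-$ by \eqref{eq:move} at every point of $\Lambda^+ \cup \Lambda^-$. We also replace $\{y^2=t^2\}$ by $\{y^2=t^2-\varepsilon\}$, gluing by $y \mapsto y\sqrt{1-\varepsilon/t^2}$. This defines proper flat families
\begin{align*}
\xX^{\pm} \to \Omega
\end{align*}
of connected nodal curves of arithmetic genus $g$. Over a point with $\varepsilon \neq 0$, the two fibers are smooth. They are simple coverings of $\PP^1$ of degree $d$ with the common branch set
\begin{align*}
\{b+\beta_b : b \in \Lambda^+ \cup \Lambda^-\} \cup \{\pm \sqrt{\varepsilon}\}.
\end{align*}
It remains to find such a point at which the fibers are isomorphic to $C^+$ and $C^-$.

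\emph{Step 3: restoring the moduli.}
Among the points of $X_0^{\pm}$ over $\infty$, choose one point $x^{\pm}$ on $C^{\pm}$ and two points on $R^{\pm}$. They extend to sections, which make $\xX^{\pm}$ a family of stable 3-pointed curves. We forget the last two sections and stabilize. This contracts the rational tails and does not change the smooth fibers. The result is a deformation of $(C^{\pm}, x^{\pm})$. After shrinking $\Omega$, it is induced by a holomorphic map
\begin{align*}
\kappa^{\pm} \colon (\Omega, 0) \to (\Def(C^{\pm}, x^{\pm}), 0)
\end{align*}
to the universal deformation space, which is smooth with tangent space $H^1(T_{C^{\pm}}(-x^{\pm}))$.

For $\varepsilon=0$, the fiber of $\xX^+$ is the union of $C^+_{\beta^+}$ and a rational tail. The parameters $\beta^-$ only affect the tail. Hence $\kappa^+(\beta^+, \beta^-, 0)$ is the classifying map of the family $(C^+_{\beta^+}, x^+)$. It depends only on $\beta^+$, and is a submersion at the origin by Lemma~\ref{lem:KS}. The same holds with the signs exchanged. Therefore the differential at the origin of
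\begin{align*}
(\kappa^+, \kappa^-, \varepsilon) \colon \Omega \to \Def(C^+, x^+) \times \Def(C^-, x^-) \times \CC
\end{align*}
is block triangular with surjective diagonal blocks. So the image of this map contains a neighborhood of the origin, and in particular a point $(0, 0, \varepsilon)$ with $\varepsilon \neq 0$. Any preimage of this point has the required property.
\end{proof}

\subsection{Euler numbers}
For the converse in Theorem~\ref{thm:curve} we use constructible functions. Their proper push-forward is defined by integrating the Euler number along the fibers. We need the change of variables formula of Denef-Loeser and Batyrev~\cite{DL, Bat}. Let $q \colon W \to Y$ be a projective bimeromorphic morphism of complex manifolds, such that $K_{W/Y}=\sum_i a_i E_i$ has simple normal crossing support. Then
\begin{align}\label{eq:change}
q_{\ast}\mu=1_Y, \quad \text{where } \mu(x)=\prod_{i \colon x \in E_i}\frac{1}{a_i+1}.
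\end{align}
This is local on $Y$, and the usual proof by weak factorization applies to analytic germs by~\cite{AT}.

\begin{prop}\label{prop:euler}
If compact connected complex manifolds $M^{\pm}$ are related by a d-critical flop over an analytic space $A$, then
\begin{align*}
(-1)^{\dim M^+}e(M^+)=(-1)^{\dim M^-}e(M^-).
\end{align*}
\end{prop}
\begin{proof}
It is enough to show that $(-1)^{\dim M^{\pm}}e((\pi^{\pm})^{-1}(a))$ does not depend on the sign, for each $a \in A$. We take charts at $a$, in the notation of Definition~\ref{defi:dflip}, and put $z=j(a)$. We may assume that one of the two fibers is non-empty, so that $h(z)=0$.

After shrinking $Z$, we take a common log resolution $W$ of $Y^+$ and $Y^-$. By the negativity lemma we have $K_{W/Y^+}=K_{W/Y^-}$. So \eqref{eq:change} gives $f^+_{\ast}1=f^-_{\ast}1$. We denote this function by $\alpha$.

Let $\psi$ be the nearby cycle operator on constructible functions, which commutes with proper push-forward. The critical scheme of $w^{\pm}$ is smooth of codimension $c^{\pm}=\dim Z-\dim M^{\pm}$. So near a critical point, $w^{\pm}$ is a sum of $c^{\pm}$ squares, and its Milnor fiber is homotopy equivalent to a sphere of dimension $c^{\pm}-1$. Hence on $\{w^{\pm}=0\}$, the function $1-\psi_{w^{\pm}}(1)$ is $(-1)^{c^{\pm}}$ on the critical locus and zero elsewhere. Pushing forward to $Z$, we get
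\begin{align*}
(-1)^{c^{\pm}}e((\pi^{\pm})^{-1}(a))=\alpha(z)-\psi_h(\alpha)(z).
\end{align*}
The right hand side does not depend on the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Curves of the same genus are related by a d-critical flop over $\PP^1$, by Proposition~\ref{prop:branch} and Corollary~\ref{cor:simple}. The converse follows from Proposition~\ref{prop:euler}.

A fully-faithful functor between derived categories of smooth projective varieties has admissible image. For a curve of genus $g\ge 1$, the derived category has no non-trivial semi-orthogonal decomposition~\cite{Oka}. So a fully-faithful functor between $D^b(C^+)$ and $D^b(C^-)$ is an equivalence. Derived equivalent curves are isomorphic~\cite[Corollary~5.46]{HuyFM}.
\end{proof}

\section{Counterexamples in higher dimensions}\label{sec:higher}
In this section, we twist the local models of Section~\ref{sec:local} and prove the remaining results of the introduction.

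\subsection{K3 surfaces}
We use the following facts from Ogg-Shafarevich theory (see~\cite[Chapter~11, Section~5]{HuyK3} and~\cite{Cal}). We write $T(-)$ for the transcendental lattice. Let $S \to \PP^1$ be a genus one fibration on a projective K3 surface. Its Jacobian fibration $J \to \PP^1$ is again a projective K3 surface. Each class
\begin{align*}
\alpha \in \mathrm{Br}(J) \cong \Hom(T(J), \QQ/\ZZ)
\end{align*}
defines a projective K3 surface with a genus one fibration $S_{\alpha} \to \PP^1$, and $T(S_{\alpha}) \cong \Ker \alpha$. The fibrations $S$, $J$ and $S_{\alpha}$ are isomorphic locally over $\PP^1$.

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
In case (II), take a general element of
\begin{align*}
H^0(\PP^1 \times E, \oO(1) \boxtimes \lL)=H^0(\PP^1 \times B^{\pm}, \oO(1) \boxtimes \vV^{\pm}).
\end{align*}
Let $S^{\pm} \subset \PP^1 \times B^{\pm}$ be its two zero schemes. The bundle $\oO(1) \boxtimes \vV^{\pm}$ is ample and globally generated of rank two, and its determinant is anticanonical. So $S^{\pm}$ is a smooth surface with trivial canonical bundle. By~\cite[Theorem~7.1.1]{Laz} it is connected with $b_1=0$, hence a K3 surface. By the same theorem, the fibers of $S^{\pm} \to \PP^1$ are non-empty and connected. So this map is a genus one fibration. Over an open set $U \subset \PP^1$ on which $\oO(1)$ is trivial, we have $S^{\pm}|_U=N_{\sigma}^{\pm}$ for a transverse $\sigma$.

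We apply the above facts to $S=S^-$. As $S_{\alpha}$ is locally isomorphic to $S^-$ over $\PP^1$, Proposition~\ref{prop:chart} shows that
\begin{align*}
S^+ \to \PP^1 \leftarrow S_{\alpha}
\end{align*}
is a d-critical flop for every $\alpha$. Since $T(J) \neq 0$, there are classes $\alpha$ of every order $k$, and then
\begin{align*}
\lvert \disc T(S_{\alpha}) \rvert=k^2\lvert \disc T(J) \rvert.
\end{align*}
For large $k$, the lattices $T(S_{\alpha})$ and $T(S^+)$ are not isometric. On the other hand, a fully-faithful functor between derived categories of K3 surfaces is an equivalence, and an equivalence induces an isometry of transcendental lattices~\cite[Chapters~7 and~10]{HuyFM}. So $M^+=S^+$ and $M^-=S_{\alpha}$ have the required properties.
\end{proof}

\subsection{Twisting by finite groups}
\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We take $p=3$ for the flop and $p=5$ for the flip. Let $G=G_1 \times G_2$ with $G_1 \cong G_2 \cong \ZZ/p$. By~\cite[Proposition~15]{Ser}, there is a smooth complete intersection 3-fold $X$ on which $G$ acts freely. It is simply connected. Its even rational cohomology has dimension four, and $G$ acts trivially on it. The Euler number $e(X)=4-b_3(X)$ is divisible by $p^2$, so $e(X) \le 0$.

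Let $G_1$ act on $T=(\PP^1)^p$ by cyclic permutation of the factors, and let $G_2$ act trivially. The monomial basis of $H^{\ast}(T, \QQ)$ is indexed by the subsets of $\ZZ/p$. Counting orbits gives
\begin{align}\label{eq:orbits}
\dim H^{\ast}(T, \QQ)^{G_1}=2+\frac{2^p-2}{p}=
\begin{cases} 4, & p=3, \\ 8, & p=5. \end{cases}
\end{align}

Let $F^-$ be the set $G_1$, on which $G$ acts through translations by $G_1$. We let $G$ act on $F^+$ through $G_2$, as follows. For $p=3$, let $F^+$ be the set $G_2$ with the translation action. For $p=5$, let $F^+$ be the del Pezzo surface of Lemma~\ref{lem:dP}. Its automorphism group is $\mathfrak{S}_5$, which acts on $K_{F^+}^{\perp} \subset H^2(F^+, \ZZ)$ as the Weyl group of type $A_4$~\cite[Section~8.5]{Dol}. We let a generator of $G_2$ act by a $5$-cycle, which fixes no non-zero vector of $K_{F^+}^{\perp}$. Thus
\begin{align}\label{eq:invF}
\dim H^{\ast}(F^+, \QQ)^{G_2}=
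\begin{cases} 1, & p=3, \\ 3, & p=5. \end{cases}
\end{align}

We now define
\begin{align*}
A=(X \times T)/G, \quad M^{\pm}=(X \times T \times F^{\pm})/G.
\end{align*}
The actions are free, so these are smooth and projective, and $M^{\pm} \to A$ is locally trivial with fiber $F^{\pm}$. For $p=3$, we apply Proposition~\ref{prop:chart} and Lemma~\ref{lem:spectral} with $Q=(\lambda-1)(\lambda-2)(\lambda-3)$, and obtain a d-critical flop. For $p=5$, we apply Proposition~\ref{prop:chart} and Lemma~\ref{lem:dP}, and obtain a d-critical flip.

The components of $X \times T \times F^{\pm}$ are simply connected, and $G$ permutes them transitively. So $M^{\pm}$ is connected, and its fundamental group is a subgroup of $G$.

As $T$ and $F^{\pm}$ have no odd cohomology, the K\"unneth formula gives
\begin{align*}
\bev(M^{\pm})=4\dim \left(H^{\ast}(T, \QQ) \otimes H^{\ast}(F^{\pm}, \QQ)\right)^G.
\end{align*}
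For $M^+$ this is four times the product of \eqref{eq:orbits} and \eqref{eq:invF}, which is $16$ for $p=3$ and $96$ for $p=5$. On the other side, $M^- \cong (X/G_2) \times T$. So $\bev(M^-)=4 \cdot 2^p$, which is $32$ for $p=3$ and $128$ for $p=5$. Finally
\begin{align*}
\bev(M^-)-\bodd(M^-)=\frac{2^p}{p}\, e(X) \le 0,
\end{align*}
which completes the proof of \eqref{ineq:betti}.
\end{proof}

\subsection{Categorifications}
An oriented d-critical locus $M$ carries a perverse sheaf $\phi_M$ glued from vanishing cycles~\cite{BBDJS}. Its hypercohomology is the cohomological Donaldson-Thomas invariant. If $M$ is smooth, then $\phi_M$ is the shift by $\dim M$ of a rank one local system with monodromy in $\{\pm 1\}$.

By Efimov~\cite{Efi}, the periodic cyclic homology of a category of matrix factorizations is the $\ZZ/2$-graded vanishing cohomology. The following is therefore a weak form of what is expected of the category $\dD(M, s)$.

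\begin{defi}\label{defi:cat}
A \emph{categorification} of a projective d-critical locus $M$ is a smooth and proper $\ZZ/2$-graded dg category $\dD$ with the following property. For some orientation of $M$, the dimensions of $\mathrm{HP}_0(\dD)$ and $\mathrm{HP}_1(\dD)$ over $\CC(\!(u)\!)$ are those of $H^{\mathrm{ev}}(M, \phi_M)$ and $H^{\mathrm{odd}}(M, \phi_M)$, in either order.
\end{defi}

\begin{proof}[Proof of Corollary~\ref{cor:nogo}]
Since $\pi_1(M^{\pm})$ has odd order, $\phi_{M^{\pm}}$ is a shifted constant sheaf for every orientation. By \eqref{ineq:betti}, one graded piece of $\mathrm{HP}_{\ast}(\dD^+)$ is then strictly smaller than both graded pieces of $\mathrm{HP}_{\ast}(\dD^-)$.

A dg functor between smooth and proper dg categories has a right adjoint, given by a perfect bimodule. If the functor is fully-faithful, this adjoint is a left inverse. So a fully-faithful dg functor $\dD^- \to \dD^+$ would make $\mathrm{HP}_{\ast}(\dD^-)$ a graded direct summand of $\mathrm{HP}_{\ast}(\dD^+)$, a contradiction.

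Likewise, a fully-faithful functor $D^b(M^-) \to D^b(M^+)$ is of Fourier-Mukai type by Orlov's theorem. It induces an injection on rational cohomology which preserves parity~\cite[Chapter~5]{HuyFM}. This again contradicts \eqref{ineq:betti}.
\end{proof}

\appendix
\section{Review on d-critical flips}
We collect the definitions used above, following~\cite{Joy, Toddbir} and~\cite[Appendix~A]{KT}.

\subsection{D-critical loci}
Joyce attaches to a complex analytic space $M$ a sheaf $\mathcal{S}_M^0$. Suppose that an open subset of $M$ is identified with the critical scheme $\{dw=0\}$ of a function $w$ on a complex manifold, and that $w$ vanishes at all critical points. Let $I$ be the ideal of the critical scheme. Then $w+I^2$ is a local section of $\mathcal{S}_M^0$.

A \emph{d-critical structure} is a section $s$ of $\mathcal{S}_M^0$ which is locally of this form. Such a local presentation of $(M,s)$ is called a \emph{d-critical chart}. If $M$ is smooth then $\mathcal{S}_M^0=0$, and $s=0$ is its only d-critical structure.

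\subsection{D-critical flips and flops}
Let $f^{\pm} \colon Y^{\pm} \to Z$ be projective bimeromorphic morphisms from complex manifolds to a normal space, which are isomorphisms in codimension one. They form a \emph{flip} if $-K_{Y^+}$ and $K_{Y^-}$ are relatively ample. They form a \emph{flop} if $K_{Y^{\pm}}$ are relatively numerically trivial and some relatively ample divisor on $Y^+$ has relatively anti-ample strict transform on $Y^-$.

\begin{defi}\label{defi:dflip}
Let $(M^{\pm}, s^{\pm})$ be d-critical loci with morphisms $\pi^{\pm} \colon M^{\pm} \to A$ to an analytic space. They form a \emph{d-critical flip (flop)} if each point of $A$ has an open neighborhood $U$ with commutative diagrams
\begin{align*}
\xymatrix{
(\pi^{\pm})^{-1}(U) \ar@{^{(}->}[r]^-{i^{\pm}} \ar[d]_-{\pi^{\pm}} & Y^{\pm} \ar[d]_-{f^{\pm}} \ar[rd]^-{w^{\pm}} & \\
U \ar@{^{(}->}[r]_-{j} & Z \ar[r]_-{h} & \CC
}
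\end{align*}
satisfying the following conditions.
\begin{enumerate}
\item The maps $i^{\pm}$ and $j$ are closed embeddings, and the bottom row is the same for both signs.
\item The triple $(Y^{\pm}, w^{\pm}, i^{\pm})$ is a d-critical chart of $(M^{\pm}, s^{\pm})$.
\item The morphisms $f^{\pm}$ form a flip (flop).
\end{enumerate}
\end{defi}

\end{document}
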